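\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\J}{\mathfrak J}
\newcommand{\JC}{\mathfrak J^{\mathbb C}}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of Furutani's theorem]
{The punctured cotangent bundle of the Cayley plane:\\
a short proof of Furutani's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Furutani identified the punctured cotangent bundle of the Cayley plane with
the cone of nonzero square-zero elements in the complex exceptional Jordan
algebra, and its symplectic form with an explicit K\"ahler form. We give a
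short, self-contained proof. When the tangent vector is held fixed and the
base point varies, Furutani's map is, after normalization, a translation by an
idempotent. One identity then gives both inclusions between the image of the
map and the cone.
\end{abstract}

\maketitle

\section{The theorem}

Let $\J$ be the real vector space of Hermitian $3\times3$ octonion matrices,
with unit matrix $I$, and put
\[
Z\circ W=\tfrac12(ZW+WZ),\qquad Z^2=Z\circ Z,\qquad Z^3=Z\circ Z^2,\qquad
(Z,W)=\tr(Z\circ W).
\]
The form $(\cdot,\cdot)$ is positive definite on $\J$. Extend it and the
product bilinearly to $\JC=\J\oplus i\J$. A bar denotes complex conjugation,
and $\norm A^2=(A,\bar A)$.

We use the standard model of the Cayley plane and its tangent bundle, namely
the submanifolds
\[
M=\{X\in\J: X^2=X,\ \tr X=1\},\qquad
TM=\{(X,Y)\in M\times\J: X\circ Y=\tfrac12Y\}.
\]
The metric $\frac12(\cdot,\cdot)$ identifies $TM$ with $T^*M$. The canonical
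one-form is then $\theta=\frac12(Y,dX)$, and the symplectic form is
$\omega=d\theta$. These are the conventions of \cite{F}. Let $T_0M$ be the
part of $TM$ where $Y\ne0$, and let
\[
\E=\{A\in\JC: A^2=0,\ A\neq0\}.
\]

\begin{theorem}[Furutani {\cite[Theorem 2.1]{F}}]
The map
\[
\tau(X,Y)=\norm Y^2X-Y^2+\frac{i}{\sqrt2}\norm Y\,Y
\]
is a diffeomorphism of $T_0M$ onto $\E$, and
\[
\tau^*\bigl(i\,\bar\partial\partial\norm A^{1/2}\bigr)=\frac1{\sqrt2}\,\omega .
\]
\end{theorem}

\subsection*{Previous work}
The analogous result for spheres is due to Souriau \cite{So} and Rawnsley
\cite{R}, and for complex and quaternionic projective spaces to Furutani and
Tanaka \cite{FT}. Sz\H{o}ke \cite{Sz} obtained complex structures on punctured
tangent bundles of compact rank one symmetric spaces as limits of adapted
complex structures. Mykytyuk \cite{My} constructed the K\"ahler structures on
these bundles that are invariant under the normalized geodesic flow.

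The only proof of the explicit theorem above that I know in the literature is
the original one \cite[\S4]{F}; the later paper of Baba and Furutani \cite{BF}
quotes the result. That proof first shows that $\tau$ takes values in $\E$. It
then writes down a map in the opposite direction and shows, by a separate
computation, that this map takes values in $T_0M$. The two computations
establish that the determinants of
\[
X,\quad Y,\quad X\pm Y,\quad A,\quad \Re A,\quad \Im A,\quad \Re A\pm\Im A
\]
all vanish. They use identities \eqref{assoc} and \eqref{CH} below, and both
also use the quartic identity $(Z\times Z)\times(Z\times Z)=(\det Z)Z$ for the
Freudenthal product.

Furutani remarks that parts of the theorem would follow easily from the
two-point homogeneity of $M$ under $F_4$. This reduces
$\tau(T_0M)\subset\E$ to a check at one point. For surjectivity, that route
also needs the orbit structure of $\E$; see \cite{PTF} for the transitivity of
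the complex group $F_4$ on the projectivization of $\E$.

\subsection*{What is new}
The contribution is the proof that $\tau$ is a diffeomorphism onto $\E$. We
regard $\tau$ as a change of variables in the ambient space, where it is
visibly invertible. We then fix $Y$ and replace $X$ by the involution $2X-I$.
Up to scale, the map becomes a translation, and the equations of $T_0M$ and of
$\E$ are matched by the single identity \eqref{key}. So one short lemma
replaces both of the computations in \cite{F}. It needs no determinants, no
quartic identity, no group action and no diagonalization.

The calculation of the form follows Furutani's plan, shortened by our
normalization. His observation that the Cayley--Hamilton identity forces
$\tr A=0$ on $\E$ is also used.

\section{Proof}

Call an element of $\mathbb CI$ a \emph{scalar}. We use two classical
identities in $\JC$, the associativity of the trace form and a weak form of
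the Cayley--Hamilton identity:
\begin{gather}
(Z\circ V,W)=(Z,V\circ W),\label{assoc}\\
Z^3-(\tr Z)Z^2+\tfrac12\bigl((\tr Z)^2-\tr Z^2\bigr)Z
\quad\text{is a scalar.}\label{CH}
\end{gather}
Both are verified by matrix multiplication in the appendix.

For any $(X,Y)\in\J\times\J$ with $Y\ne0$, write $Y=rU$ with $r>0$ and
$\norm U^2=2$, and set
\[
s=2X-I,\qquad e=I-U^2,\qquad a=s+e.
\]
Then $\tr e=1$, and the formula for $\tau$ reads
\begin{equation}\label{tau}
\tau(X,Y)=r^2(a+iU).
\end{equation}
The conditions $(X,Y)\in T_0M$ and $\tau(X,Y)\in\E$ become, respectively,
\begin{align}
s\circ U&=0,\qquad s^2=I,\qquad \tr s=-1;\tag{T}\label{T}\\
a\circ U&=0,\qquad a^2=U^2.\tag{N}\label{N}
\end{align}

An example shows what to expect, although the proof does not depend on it. If
$U=\diag(1,-1,0)$, the solutions of $w\circ U=0$ are
\[
w=\begin{pmatrix}0&x&0\\x^*&0&0\\0&0&\xi\end{pmatrix},
\qquad x\in\mathbb O,\quad \xi\in\mathbb R,
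\]
where $x^*$ is the octonion conjugate. Condition \eqref{T} describes the
sphere $|x|=1$, $\xi=-1$, and \eqref{N} describes the sphere $|x|=1$, $\xi=0$.
Adding $e=\diag(0,0,1)$ moves the first onto the second.

\begin{lemma}
Conditions \eqref{T} and \eqref{N} are equivalent. They imply
$e\circ U=e\circ a=0$ and $e^2=e$.
\end{lemma}

\begin{proof}
We first show that either condition gives
\begin{equation}\label{common}
\tr a=\tr U=0,\qquad U^3=U.
\end{equation}
Note that once $\tr U=0$ is known, \eqref{CH} says that $U^3-U=cI$ for some
number $c$.

Under \eqref{T}, we have $\tr a=-1+1=0$ and
$\tr U=(s^2,U)=(s,s\circ U)=0$. Then
$-c=(s,U^3-U)=(s\circ U,U^2-I)=0$.

Under \eqref{N}, the nonzero element $B=a+iU$ has square zero, so it is not a
scalar. But $(\tr B)^2B$ is a scalar by \eqref{CH}. Hence $\tr B=0$, that is,
$\tr a=\tr U=0$. Then $3c=\tr U^3=(a^2,U)=(a,a\circ U)=0$.

Now assume either condition. By \eqref{common} we have $e\circ U=0$, so
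\begin{equation}\label{linear}
s\circ U=a\circ U=0,\qquad \tr s=-1.
\end{equation}
Let $w\circ U=0$ and put $Z=U+\varepsilon w$ in \eqref{CH}. Since
$Z^2=U^2+O(\varepsilon^2)$ and $\tr Z=\varepsilon\tr w$, the coefficient of
$\varepsilon$ is $w\circ U^2-(\tr w)U^2-w$. Therefore $w\circ e-(\tr w)e$ is a
scalar. Its trace is $-(w,U^2)=-(w\circ U,U)=0$, so
\[
w\circ e=(\tr w)\,e .
\]
Taking $w=a$ and $w=e$ gives $a\circ e=0$ and $e^2=e$. Hence
$s^2=(a-e)^2=a^2+e$, that is,
\begin{equation}\label{key}
s^2-I=a^2-U^2 .
\end{equation}
One side vanishes by assumption, so both do. With \eqref{linear}, this gives
both \eqref{T} and \eqref{N}.
\end{proof}

\begin{proof}[Proof of the theorem]
The formula for $\tau$ defines a diffeomorphism of
$\J\times(\J\setminus\{0\})$ onto the open set $\{A\in\JC:\Im A\ne0\}$.
Indeed, $\tau(X,Y)=\alpha+i\beta$ with $\beta\neq0$ has the unique solution
\[
Y=2^{1/4}\norm\beta^{-1/2}\beta,\qquad X=(\alpha+Y^2)/\norm Y^2 .
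\]
This open set contains $\E$, because a real $A$ with $A^2=0$ has
$\norm A^2=\tr A^2=0$. By the lemma, $\tau^{-1}(\E)=T_0M$. So $\E$ is a smooth
submanifold and $\tau:T_0M\to\E$ is a diffeomorphism.

Put $f=\norm A^{1/2}=(A,\bar A)^{1/4}$. Since $f$ is real,
$i\,\bar\partial\partial f=d\lambda$, where
\[
\lambda=\Im\bar\partial f=\tfrac14\norm A^{-3/2}\,\Im(A,d\bar A).
\]
On $T_0M$, condition \eqref{N} gives $\norm a^2=2$ and $(a,U)=0$. Substituting
\eqref{tau}, we get $\norm A=2r^2$ and, as the term in $dr$ is real,
\[
\Im(A,d\bar A)=r^4\bigl((U,da)-(a,dU)\bigr)=2r^4(U,da).
\]
Here $da=2\,dX+de$, and $(U,de)=(U,d(e^2))=2(U\circ e,de)=0$ by the lemma.
Thus
\[
\tau^*\lambda=\tfrac14(2r^2)^{-3/2}\cdot4r^4(U,dX)
=\frac{1}{2\sqrt2}(Y,dX)=\frac1{\sqrt2}\,\theta .
\]
Applying $d$ completes the proof.
\end{proof}

\section{The K\"ahler structure and the geodesic flow}

For completeness we also derive the geometric consequences stated in
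\cite[\S2]{F}. To see that $\E$ is a complex manifold without using a group
action or explicit charts, we use one general fact: the regular points of a
complex analytic set, near which it is a complex submanifold, are dense in it
\cite[\S2.3]{C}.

\begin{corollary}
The cone $\E$ is a complex submanifold of $\JC$, and $\omega$ is a K\"ahler
form for the complex structure that $\tau$ induces on $T_0M$. The map $\tau$
carries the unit-speed geodesic flow to the holomorphic flow
$A\mapsto\exp(-2it)A$. The geodesic through $X$ with unit initial velocity $U$
is
\[
X_t=\cos2t\,\bigl(X-\tfrac12U^2\bigr)+\tfrac12\sin2t\;U+\tfrac12U^2 .
\]
\end{corollary}

\begin{proof}
The real tangent spaces of the smooth submanifold $\E$ are complex subspaces
at the regular points, hence everywhere by continuity. Near any point, $\E$ is
therefore the graph, over its tangent space, of a map with complex-linear
differential. So it is a complex submanifold.

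By the Cauchy--Schwarz inequality, the Levi form of $f$ at $A\neq0$ in a
direction $C\ne0$ is
\[
\tfrac14\norm A^{-3/2}
\Bigl(\norm C^2-\tfrac34\,|(C,\bar A)|^2/\norm A^2\Bigr)>0 .
\]
So if $J$ is the induced complex structure, $\omega(J\cdot,\cdot)$ is a
K\"ahler metric.

Let $(X_t,Y_t)=\tau^{-1}\bigl(\exp(-2it)\tau(X,Y)\bigr)$. Since
$\norm A=2r^2$, the number $r$ is constant along this curve, and
$a_t+iU_t=\exp(-2it)(a+iU)$. Thus $\dot a_t=2U_t$ and $\dot U_t=-2a_t$, and
$U_t^2$ is constant because $a_t\circ U_t=0$. Consequently
\[
X_t=\tfrac12(a_t+U^2),\qquad \dot X_t=U_t,\qquad \ddot X_t=-2a_t .
\]
The first equation is the stated formula. The lemma gives $s\circ e=-e$, so
$a=s\circ(I-e)$. Every $W\in T_XM$ satisfies $s\circ W=0$, and hence
$(a,W)=0$ by \eqref{assoc}. Applied at time $t$, this shows that $\ddot X_t$
is normal to $M$. So $X_t$ is a geodesic, with unit velocity $Y_t/r$.
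\end{proof}

\appendix
\section{The two classical identities}

We use these rules for octonions \cite[\S1.1]{Y}:
\[
(xy)^*=y^*x^*,\qquad x(x^*y)=|x|^2y,\qquad \Re(xy)=\Re(yx),\qquad
\Re((xy)z)=\Re(x(yz)).
\]
In this appendix $\Re$ is the real part of an octonion. Identities
\eqref{assoc} and \eqref{CH} are polynomial, so it suffices to check them
on $\J$.

By the last two rules, $\Re\tr(ZVW)$ is independent of bracketing and
invariant under cyclic permutations. Hence
$(Z\circ V,W)=\frac12\Re\tr(ZVW+VZW)$ is symmetric in $Z,V,W$. This proves
\eqref{assoc}.

The expression in \eqref{CH} is $Z\circ N$, where
$N=Z^2-(\tr Z)Z+\frac12((\tr Z)^2-\tr Z^2)I$. For $Z=(z_{jk})$ and
$\{j,k,l\}=\{1,2,3\}$,
\[
N_{jj}=z_{kk}z_{ll}-|z_{kl}|^2,\qquad N_{jk}=z_{jl}z_{lk}-z_{ll}z_{jk}.
\]
Multiplying out gives
\begin{align*}
(ZN)_{jk}&=z_{jl}(z_{lj}z_{jk})-|z_{jl}|^2z_{jk}=0,\\
\Re(ZN)_{jj}&=z_{11}z_{22}z_{33}+2\Re(z_{12}z_{23}z_{31})
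-z_{11}|z_{23}|^2-z_{22}|z_{31}|^2-z_{33}|z_{12}|^2 .
\end{align*}
The last expression does not depend on $j$. So $Z\circ N$, which is the
Hermitian part of $ZN$, is a scalar. This proves \eqref{CH}.

\end{document}
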